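\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\inv}{\mathbf{m}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\De}{\mathrm{d}}

\newtheorem{mydef}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cor}{Corollary}[section]

\title{A variational proof of convex Sobolev inequalities\\ for interacting random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We give a short, self-contained proof of Conforti's criterion for convex Sobolev inequalities on $\N^d$, including the modified logarithmic Sobolev and Beckner inequalities, with the same constants and for the same class of entropies. We minimize the deficit of the inequality over functions with values in a compact interval, and show that moving a little mass down the steepest edge lowers it. The proof uses neither the semigroup nor a Bochner-type cancellation, and the hypothesis on the rates is applied at a single edge. The same argument gives Conforti's criterion for Glauber dynamics.

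\tableofcontents

\section{Introduction}

The method of Bakry and \'Emery \cite{BE} proves functional inequalities by differentiating an entropy twice along a Markov semigroup. For Markov chains, the second derivative is a sum over pairs of jumps, and most of the work lies in finding cancellations in this sum. Caputo, Dai Pra and Posta \cite{CDP,DP} found them through discrete Bochner identities. Conforti \cite{Con} found them through couplings, and obtained a non perturbative criterion for interacting random walks in any dimension \cite[Theorem 3.1]{Con}. This article proves that theorem without computing the second derivative.

\paragraph{Convex Sobolev inequalities}
Let $\Omega$ be an at most countable set, $G$ a finite family of maps $\Omega\to\Omega$ (the moves), and $c:\Omega\times G\to[0,\infty)$ their rates. Put
\[
\cL f(\eta)=\sum_{\sigma\in G}c(\eta,\sigma)\nabla_\sigma f(\eta),\qquad \nabla_\sigma f(\eta)=f(\sigma\eta)-f(\eta).
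\]
Given a reversible probability measure $\inv$ and a convex function $\phi$, the $\phi$-entropy and the Dirichlet form are
\[
\cH^\phi(f|\inv)=\inv(\phi(f))-\phi(\inv(f)),\qquad
\cE(f,g)=\frac12\sum_{\eta,\sigma}\inv(\eta)c(\eta,\sigma)\nabla_\sigma f(\eta)\nabla_\sigma g(\eta).
\]
The \emph{convex Sobolev inequality} with constant $\kappa_\phi$ states that
\begin{equation}\label{eq:csi}
\kappa_\phi\,\cH^\phi(f|\inv)\le \cE(\phi'(f),f)\qquad\text{for all $f>0$ with $\inv(f)<\infty$.}
\end{equation}
The right side is a sum of non negative terms and may be infinite. The main examples are
\[
\phi_1(a)=a\log a-a+1,\qquad \phi_\alpha(a)=\frac{a^\alpha-a}{\alpha-1}-a+1\quad(1<\alpha\le2),
\]
for which we call the constant $\kappa_\alpha$. They give the modified logarithmic Sobolev inequality (MLSI) and the Beckner inequalities, the case $\alpha=2$ being the Poincar\'e inequality.

\paragraph{Variational approach}
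Write $u\sim v$ if $u\ne v$ and the chain can jump from $u$ to $v$, and write $u\simeq v$ if $u\sim v$ or $u=v$. By reversibility these relations are symmetric. The first variation of \eqref{eq:csi} along an edge produces two functions of the following kind.

\begin{mydef}\label{def:pair}
Let $x\sim y$ and $\delta\ge0$. Functions $A,B:\Omega\to\R$ form a \emph{comparison pair at $(x,y)$ with gap $\delta$} if
\[
A(x)=B(y)=0,\qquad A(u)\ge B(v)\ \text{ for all }u\simeq v,\qquad A(u)\ge B(u)+\delta\ \text{ for all }u.
\]
\end{mydef}

All we ask of the chain is that $\cL A(x)-\cL B(y)\ge\kappa\delta$ for such pairs.

The closest earlier argument is due to M\"unch \cite[Theorem 4.4]{Mun}. He proved MLSI for finite chains with positive Ollivier curvature and non negative sectional curvature, and his result was extended in \cite{CMS,CS}. We take from \cite{Mun,CMS} the idea of examining an extremal function where it is steepest. Our condition on comparison pairs is a test function version of their coupling hypotheses. The use of extremals for logarithmic Sobolev inequalities goes back to Rothaus \cite{Rot}, and couplings have long been applied to eigenfunctions to bound the spectral gap, see Chen \cite{Chen}. We add two observations, which to our knowledge are new in this setting.

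\begin{itemize}
\item The ratio $\cE/\cH^\phi$ need not have a minimizer, since a minimizing sequence may approach a constant or lose positivity. We minimize the difference $\cE-\lambda\cH^\phi$ over a cube $[p,q]^\Omega$ instead. A minimizer then exists by compactness. The constraint does no harm, because the only variation we need raises a smaller value of $f$ and lowers a larger one.
\item The argument does not require the logarithm, or any homogeneity of $\phi$. One tangent plane inequality for the function $(b-a)(\phi'(b)-\phi'(a))$, whose convexity is precisely the assumption of \cite{Con}, handles every $\phi$. One more line gives the factor $\alpha$ in the Beckner constants.
\end{itemize}

\paragraph{Organization}
Section \ref{sec:method} contains the variational argument, and Section \ref{sec:irw} applies it to interacting random walks. Two calculus facts are proved in the appendix. Section \ref{sec:more} gives further examples and is not needed for the main theorem. No result from the literature is used in the proofs.

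\section{Comparison pairs and convex Sobolev inequalities}\label{sec:method}

\subsection{Setup and assumptions}

We keep the labels of \cite{Con} for the hypotheses.
\begin{itemize}
\item[\textbf{(H0)}] The chain is irreducible and has an invariant probability measure $\inv$ with $\sum_{\eta,\sigma}\inv(\eta)c(\eta,\sigma)<\infty$.
\item[\textbf{(H1)}] For some involution $\sigma\mapsto\sigma^{-1}$ of $G$, we have $\sigma^{-1}\sigma\eta=\eta$ when $c(\eta,\sigma)>0$, and the measure $\inv(\eta)c(\eta,\sigma)$ on $\Omega\times G$ is preserved by $(\eta,\sigma)\mapsto(\sigma\eta,\sigma^{-1})$.
\item[\textbf{(H2)}] The function $\phi:[0,\infty)\to[0,\infty)$ is convex, it is differentiable on $(0,\infty)$, and
\[
\Phi(a,b)=(b-a)(\phi'(b)-\phi'(a))
\]
is convex on $(0,\infty)^2$.
\end{itemize}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:calculus}
If $\phi$ satisfies \textup{(H2)}, then it is twice differentiable on $(0,\infty)$. Each $\phi_\alpha$, $1\le\alpha\le2$, satisfies \textup{(H2)}.
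\end{lemma}

\subsection{First variation along the steepest edge}

\begin{lemma}\label{lem:tangent}
Assume \textup{(H2)}, and let $a,b>0$ satisfy $r:=\phi'(b)-\phi'(a)>0$. Then for $s,t>0$,
\begin{equation}\label{eq:tangent}
\phi'(t)-\phi'(s)\le r\quad\Longrightarrow\quad \phi''(a)(s-a)-\phi''(b)(t-b)\ge0.
\end{equation}
If $\phi=\phi_\alpha$ with $1<\alpha\le2$, then for all $s>0$,
\begin{equation}\label{eq:power}
\phi''(a)(s-a)-\phi''(b)(s-b)\ge(\alpha-1)r.
\end{equation}
\end{lemma}

\begin{proof}
Note that $a<b$. In \eqref{eq:tangent} we may assume $t\ge s$, since replacing $t$ by $\max\{s,t\}$ preserves the hypothesis and strengthens the conclusion. The function
\[
\Psi(s,t)=\Phi(s,t)-r(t-s)=(t-s)\big(\phi'(t)-\phi'(s)-r\big)
\]
is convex and vanishes at $(a,b)$, where its gradient is $(b-a)(-\phi''(a),\phi''(b))$. It lies above its tangent plane, so
\[
(b-a)\big[\phi''(b)(t-b)-\phi''(a)(s-a)\big]\le\Psi(s,t)\le0.
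\]
This proves \eqref{eq:tangent}. The left side of \eqref{eq:power} equals $\alpha(a^{\alpha-2}-b^{\alpha-2})s+\alpha(b^{\alpha-1}-a^{\alpha-1})$. The first term is non negative and the second is $(\alpha-1)r$.
\end{proof}

\begin{prop}\label{prop:main}
Let $\Omega$ be finite, and let $\cL$ be irreducible and reversible with respect to $\inv$. Suppose that, for some $\kappa\ge0$,
\begin{equation}\label{eq:comparison}
\cL A(x)-\cL B(y)\ge\kappa\delta
\end{equation}
whenever $x\sim y$ and $(A,B)$ is a comparison pair at $(x,y)$ with gap $\delta$. Then \eqref{eq:csi} holds
\begin{itemize}
\item[(i)] with $\kappa_\phi=\kappa$, for every $\phi$ satisfying \textup{(H2)};
\item[(ii)] with $\kappa_\alpha=\alpha\kappa$, for $\phi=\phi_\alpha$ and $1<\alpha\le2$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\theta=1$ in case (i) and $\theta=\alpha$ in case (ii). Fix $\lambda<\theta\kappa$ and $0<p<q$. Let $f$ minimize the continuous functional
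\[
J(f)=\cE(\phi'(f),f)-\lambda\,\cH^\phi(f|\inv)
\]
over the cube $[p,q]^\Omega$. We claim that $g=\phi'(f)$ is constant.

Suppose it is not, and choose $x\sim y$ maximizing $r=g(y)-g(x)$. By irreducibility $r>0$, so $a:=f(x)<f(y)=:b$. Define
\[
A=g-g(x)+\phi''(a)(f-a),\qquad B=g-g(y)+\phi''(b)(f-b).
\]
Then $A(x)=B(y)=0$ and
\begin{equation}\label{eq:AB}
A(u)-B(v)=\big[r-(g(v)-g(u))\big]+\big[\phi''(a)(f(u)-a)-\phi''(b)(f(v)-b)\big].
\end{equation}
For $u\simeq v$ the first bracket is non negative by the choice of $r$, and hence so is the second, by \eqref{eq:tangent}. For $u=v$ the first bracket equals $r$, and in case (ii) the second is at least $(\alpha-1)r$, by \eqref{eq:power}. Thus $(A,B)$ is a comparison pair at $(x,y)$ with gap $\theta r$.

Now move mass from $y$ to $x$, in the direction $h=\mathbf 1_x/\inv(x)-\mathbf 1_y/\inv(y)$. Since $p\le a<b\le q$, the function $f+\varepsilon h$ stays in the cube for small $\varepsilon>0$. It also has the same mean as $f$. Using $\cE(F_1,F_2)=\cE(F_2,F_1)=-\inv(F_1\cL F_2)$ and then \eqref{eq:comparison}, we get
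\begin{align}
\frac{\De}{\De\varepsilon}J(f+\varepsilon h)\Big|_{\varepsilon=0}
&=\cE(h,g)+\cE(\phi''(f)h,f)-\lambda\,\inv(gh)\notag\\
&=\cL g(y)-\cL g(x)+\phi''(b)\cL f(y)-\phi''(a)\cL f(x)+\lambda r\notag\\
&=\cL B(y)-\cL A(x)+\lambda r\ \le\ (\lambda-\theta\kappa)r\ <\ 0.\label{eq:variation}
\end{align}
This contradicts minimality and proves the claim.

As $g$ is constant, $\cE(g,f)=0$ and $\phi$ is affine on $[\min f,\max f]$, so $J(f)=0$. Hence $J\ge0$ on the cube. Every positive function lies in some cube, and it remains to let $\lambda\uparrow\theta\kappa$.
\end{proof}

\section{Interacting random walks}\label{sec:irw}

Let $\Omega=\N^d$, where $\N=\{0,1,\dots\}$, and let $G=\{\gamma_i^\pm:1\le i\le d\}$ with
\[
\gamma_i^+\eta=\eta+\bfe_i,\qquad \gamma_i^-\eta=\eta-\bfe_i\mathbf 1_{\eta_i>0}.
\]
We write $\nabla_i^\pm$ for $\nabla_{\gamma_i^\pm}$, $|\eta|=\sum_i\eta_i$, and $z_\pm=\max\{\pm z,0\}$ for real $z$. Two potentials $V^+,V^-:\N^d\to\R$ define the rates
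\begin{equation}\label{eq:rates}
c(\eta,\gamma_i^+)=\exp(-\nabla_i^+V^+(\eta)),\qquad c(\eta,\gamma_i^-)=\exp(-\nabla_i^-V^-(\eta))\,\mathbf 1_{\eta_i>0}.
\end{equation}
Conforti's hypothesis is the following.
\begin{itemize}
\item[\textbf{(H3.3)}] For all $\eta$ and $i$, both of these quantities are non negative:
\begin{align*}
\kappa^+(\eta,i)&=-\nabla_i^+c(\eta,\gamma_i^+)-\sum_{\gamma\ne\gamma_i^\pm}\big(\nabla_i^+c(\eta,\gamma)\big)_+,\\
\kappa^-(\eta,i)&=\phantom{-}\nabla_i^+c(\eta,\gamma_i^-)-\sum_{\gamma\ne\gamma_i^\pm}\big(\nabla_i^+c(\eta,\gamma)\big)_-.
\end{align*}
\end{itemize}

\begin{theorem}[{\cite[Theorem 3.1]{Con}}]\label{thm:irw}
Assume that the rates \eqref{eq:rates} satisfy \textup{(H3.3)} and that
\[
\kappa:=\inf_{\eta\in\N^d,\ 1\le i\le d}\big[\kappa^+(\eta,i)+\kappa^-(\eta,i)\big]>0.
\]
Then $Z=\sum_\eta e^{-V^+(\eta)-V^-(\eta)}$ is finite, and \textup{(H0)}, \textup{(H1)} hold for $\inv=Z^{-1}e^{-V^+-V^-}$. Moreover:
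\begin{itemize}
\item[(i)] Every $\phi$ satisfying \textup{(H2)} obeys \eqref{eq:csi} with $\kappa_\phi=\kappa$. This includes MLSI with $\kappa_1=\kappa$.
\item[(ii)] The Beckner inequalities hold with $\kappa_\alpha=\alpha\kappa$ for all $1<\alpha\le2$.
\end{itemize}
\end{theorem}

\begin{remark}
We have made explicit two conventions left implicit in \cite{Con}. The first is $\kappa>0$. For $\kappa=0$ the inequalities say nothing, and $Z$ can be infinite, as $V^\pm=0$ shows. The second is the indicator in \eqref{eq:rates}, which \textup{(H1)} requires. Omitting it leaves $\cL$ and $\kappa^+$ unchanged and can only decrease $\kappa^-$, so \textup{(i)} and \textup{(ii)} follow under that reading too.
\end{remark}

\paragraph{Comparison with earlier proofs}
For $d=1$, see \cite{CDP,CJ,JY}. For general $d$, the proof in \cite{Con} differentiates $\cE(\phi'(f),f)$ along the semigroup, inserts coupling rates, and splits the resulting bound into eight sums. Seven of them are eliminated using reversibility and commutation identities that come from the potentials. Pedrotti \cite{Ped} uses the same coupling rates to prove curvature bounds, under a different assumption on $\phi$. Both arguments also show that the entropy is convex in time. That property is not part of Theorem \ref{thm:irw}, and our proof does not give it.

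The results of \cite{Mun,CMS,CS} avoid these cancellations but concern $\phi_1$ only. Beckner inequalities can be deduced from MLSI by \cite{APS}, at the cost of a constant factor. Even for $\phi_1$, Proposition \ref{prop:main} removes several steps. The variational equation in \cite{Mun} rests on the alternative, due to Bobkov and Tetali \cite{BT}, that either an extremal function exists or the MLSI constant is twice the spectral gap. The proof in \cite{CMS} needs a separate spectral argument near equilibrium and a perturbation of the kernel to ensure positivity.

\begin{proof}[Proof of Theorem \ref{thm:irw}]
The weight $w=e^{-V^+-V^-}$ satisfies detailed balance:
\begin{equation}\label{eq:balance}
w(\eta)c(\eta,\gamma_i^+)=e^{-V^+(\eta+\bfe_i)-V^-(\eta)}=w(\eta+\bfe_i)c(\eta+\bfe_i,\gamma_i^-).
\end{equation}

\medskip\noindent\underline{\emph{Step 1: finite boxes.}}
On $\Omega^n=\{0,\dots,n\}^d$, keep the rates, and let any move that would leave the box stay in place. This chain is irreducible, and by \eqref{eq:balance} it is reversible for the probability measure $\inv^n$ proportional to $w$ on $\Omega^n$. In this step $\cL$ and the moves refer to this chain. We check \eqref{eq:comparison}.

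Let $(A,B)$ be a comparison pair at $(x,y)$ with gap $\delta$. Replacing $(x,y,A,B)$ by $(y,x,-B,-A)$ changes neither Definition \ref{def:pair} nor \eqref{eq:comparison}, so we may assume $y=x+\bfe_i$. Put
\[
D_\gamma=c(y,\gamma)-c(x,\gamma)=\nabla_i^+c(x,\gamma).
\]
Every move satisfies $\gamma x\simeq\gamma y$, so $A(\gamma x)\ge B(\gamma y)$. Subtracting $\min\{c(x,\gamma),c(y,\gamma)\}$ from both rates gives
\begin{equation}\label{eq:onemove}
c(x,\gamma)A(\gamma x)-c(y,\gamma)B(\gamma y)\ \ge\ (D_\gamma)_-\,A(\gamma x)-(D_\gamma)_+\,B(\gamma y).
\end{equation}
By (H3.3), $D_{\gamma_i^+}\le0\le D_{\gamma_i^-}$. The right side of \eqref{eq:onemove} therefore equals $-D_\gamma A(y)$ for $\gamma=\gamma_i^+$, and $-D_\gamma B(x)$ for $\gamma=\gamma_i^-$. For any other move it is at least $(D_\gamma)_-B(x)-(D_\gamma)_+A(y)$, because $\gamma x\simeq x$ and $y\simeq\gamma y$. Summing over $\gamma$ and using $A(x)=B(y)=0$, we obtain
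\[
\cL A(x)-\cL B(y)\ \ge\ \kappa^+(x,i)A(y)-\kappa^-(x,i)B(x)\ \ge\ \kappa\delta,
\]
since $A(y)\ge\delta$ and $B(x)\le-\delta$. Proposition \ref{prop:main} now gives (i) and (ii) on every box.

\medskip\noindent\underline{\emph{Step 2: the invariant measure.}}
Let $R^\pm(\eta)=\sum_jc(\eta,\gamma_j^\pm)$ and $R=R^+(0)$. The definitions of $\kappa^\pm$ give
\[
\nabla_i^+R^+(\eta)\le-\kappa^+(\eta,i)\le0,\qquad \nabla_i^+(R^--R^+)(\eta)\ge\kappa^+(\eta,i)+\kappa^-(\eta,i)\ge\kappa.
\]
Hence $R^+\le R$ and $R^-(\eta)\ge\kappa|\eta|-R$. Set $M_k=\sum_{|\eta|=k}w(\eta)$. Summing \eqref{eq:balance} over $|\eta|=k$ and over $i$ yields
\[
\big(\kappa(k+1)-R\big)M_{k+1}\le\sum_{|\eta|=k+1}w(\eta)R^-(\eta)=\sum_{|\eta|=k}w(\eta)R^+(\eta)\le R\,M_k.
\]
So $Z=\sum_kM_k<\infty$ by the ratio test, and $\inv(R^-)=\inv(R^+)\le R$. Together with \eqref{eq:balance} and the positivity of the rates between lattice neighbours, this gives (H0) and (H1), with $(\gamma_i^\pm)^{-1}=\gamma_i^\mp$.

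\medskip\noindent\underline{\emph{Step 3: passage to the limit.}}
Let $f>0$ with $\inv(f)<\infty$. Put $K=\kappa$ in case (i) and $K=\alpha\kappa$ in case (ii). Multiply the inequality on $\Omega^n$ by $\inv(\Omega^n)$, and add to its right side the non negative contributions of the remaining edges:
\[
K\Big[\sum_{\eta\in\Omega^n}\phi(f(\eta))\inv(\eta)-\inv(\Omega^n)\,\phi\big(\inv^n(f)\big)\Big]\le\cE(\phi'(f),f).
\]
As $n\to\infty$, the sum increases to $\inv(\phi(f))$, while $\inv(\Omega^n)\to1$ and $\inv^n(f)\to\inv(f)\in(0,\infty)$. Since $\phi$ is continuous on $(0,\infty)$, \eqref{eq:csi} follows.
\end{proof}

\begin{remark}
The potentials entered only through detailed balance. The proof therefore applies to any positive, reversible nearest neighbour rates on $\N^d$ that satisfy \textup{(H3.3)} with $\kappa>0$.
\end{remark}

\section{Further examples}\label{sec:more}

In this section $\Omega$ is finite, and $\cL$ is irreducible and reversible. \emph{Coupling rates} for $(x,y)$ are weights $\pi:\Omega\times\Omega\to[0,\infty)$ such that, for every function $F$,
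\[
\cL F(x)=\sum_{u,v}\pi(u,v)\big(F(u)-F(x)\big),\qquad \cL F(y)=\sum_{u,v}\pi(u,v)\big(F(v)-F(y)\big).
\]
This is the notion of \cite{Con}, indexed by arrival states instead of moves. The two couplings used below also come from that paper.

\begin{cor}\label{cor:coupling}
Let $\kappa,\bar\kappa\ge0$. Suppose that every pair $x\sim y$ has coupling rates $\pi$, supported on $\{u\simeq v\}$, with
\[
\sum_u\pi(u,u)\ge\kappa,\qquad \min\{\pi(x,x),\pi(y,y)\}\ge\bar\kappa.
\]
Then \eqref{eq:csi} holds with $\kappa_\phi=\kappa$ under \textup{(H2)}, with $\kappa_1=\kappa+2\bar\kappa$, and with $\kappa_\alpha=\alpha\kappa$ for $1<\alpha\le2$.
\end{cor}

\begin{proof}
For a comparison pair with gap $\delta$,
\[
\cL A(x)-\cL B(y)=\sum_{u,v}\pi(u,v)\big(A(u)-B(v)\big)\ge\sum_u\pi(u,u)\,(A-B)(u)\ge\kappa\delta,
\]
so Proposition \ref{prop:main} applies. For $\phi=\phi_1$, the pair \eqref{eq:AB} satisfies $A-B\ge r$ everywhere, with excess $(b-a)/b$ at $x$ and $(b-a)/a$ at $y$. These two excesses add up to $b/a-a/b=2\sinh r\ge2r$. Hence $\cL A(x)-\cL B(y)\ge(\kappa+2\bar\kappa)r$, and the derivative in \eqref{eq:variation} is negative for every $\lambda<\kappa+2\bar\kappa$. The rest of that proof is unchanged.
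\end{proof}

\subsection{Glauber dynamics}

Let $G$ consist of commuting involutions, and let $c(\eta,\sigma)=\exp(-\frac\beta2\nabla_\sigma H(\eta))$, so that $\inv\propto e^{-\beta H}$. Assume that
\[
\kappa(\eta,\sigma):=c(\sigma\eta,\sigma)-\sum_{\gamma\ne\sigma}\big(\nabla_\sigma c(\eta,\gamma)\big)_-\ge0\qquad\text{for all }\eta,\sigma.
\]
Take $y=\sigma x\neq x$. For each $\gamma\ne\sigma$, with $D_\gamma=c(y,\gamma)-c(x,\gamma)$, place the weights
\[
\min\{c(x,\gamma),c(y,\gamma)\}\ \text{ on }(\gamma x,\gamma y),\qquad (D_\gamma)_-\ \text{ on }(\gamma x,x),\qquad (D_\gamma)_+\ \text{ on }(y,\gamma y).
\]
Add $\kappa(x,\sigma)$ on $(x,x)$ and $\kappa(y,\sigma)$ on $(y,y)$, which are the unused rates of the move $\sigma$. These are coupling rates, and they are supported on $\{u\simeq v\}$ because $\gamma y=\sigma\gamma x$. Corollary \ref{cor:coupling} applies with
\[
\kappa=\inf_{\eta,\sigma}\big[\kappa(\eta,\sigma)+\kappa(\sigma\eta,\sigma)\big],\qquad \bar\kappa=\inf_{\eta,\sigma}\kappa(\eta,\sigma),
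\]
and gives all three constants of \cite[Theorem 4.1]{Con}.

\subsection{Zero-range dynamics}

A fixed number of particles occupy $L$ sites, and a particle moves from site $k$ to site $l$ at rate $c_k(\eta_k)/L$, where $c_k(0)=0$. Assume that $c_k(n+1)-c_k(n)\ge c>0$ for all $k,n$. The chain is reversible for $\inv(\eta)\propto\prod_k\prod_{n=1}^{\eta_k}c_k(n)^{-1}$.

Neighbours have the form $x=\zeta+\bfe_i$ and $y=\zeta+\bfe_j$. Move a particle of $\zeta$ from $k$ to $l$ in both copies at rate $c_k(\zeta_k)/L$. Send the two extra particles together to each site at rate $c/L$. Let each extra particle use its remaining, non negative rate on its own. After any of these jumps the two copies differ by the position of at most one particle, and they meet at total rate at least $c$. Corollary \ref{cor:coupling} gives $\kappa_\phi=c$ and $\kappa_\alpha=\alpha c$.

The constants in \cite{Con} are $c-\delta$ and $\alpha c-\delta$, under the further assumption that the increments are at most $c+\delta$ with $\delta\le c$. For MLSI, the constant $c$ is due to \cite{CMS}.

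\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:calculus}]
Fix $b>0$ and a positive $a\ne b$. The convex function $\Phi(a,\cdot)$ has finite one-sided derivatives at $b$, and the right one is at least the left one. For $s$ near $b$ we have $\phi'(s)=\phi'(a)+\Phi(a,s)/(s-a)$. Hence $\phi'$ has one-sided derivatives $\phi''_\pm(b)$, and
\[
(b-a)\big(\phi''_+(b)-\phi''_-(b)\big)\ge0.
\]
Taking $a$ on each side of $b$ shows that they are equal.

For $1\le\alpha\le2$ we have $\phi_\alpha''(s)=\alpha s^{\alpha-2}$ and $\phi_\alpha(1)=\phi_\alpha'(1)=0$. So $\phi_\alpha$ is convex and non negative, and its function $\Phi$ is
\[
\Phi(a,b)=\alpha\int_0^1\frac{(b-a)^2}{\big((1-\tau)a+\tau b\big)^{2-\alpha}}\,\De\tau.
\]
The map $(s,t)\mapsto s^2/t$ is convex on $\R\times(0,\infty)$ and non increasing in $t$, and the denominator above is positive and concave in $(a,b)$. Each integrand is therefore convex, and so is $\Phi$. This link between the concavity of $1/\phi''$ and the convexity of $\Phi$ is classical, see \cite{Cha}.
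\end{proof}

\end{document}
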